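# Balanced Social Learning with Arbitrary Experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which signal structures let myopic agents with different tastes discover every good action? Koh and Li (2026) answer this question under two restrictions: log-likelihood ratios are uniformly bounded above, and the deterministic learning path is not tangent to the region where an action is abandoned. We give a necessary and sufficient condition without either restriction, and each removal changes the answer. Unbounded signals call for truncated moments. In the tangent case, efficiency is attainable although path balance fails, but it requires occasional misleading bad news. The characterization follows from a non-asymptotic result that determines the probability of inefficiency for every experiment, up to constants in the exponent. We also disprove the conjecture that binary bad news traces out the speed–balance frontier.

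## 1. Introduction

A society that learns only about the actions it takes can abandon a good action too early. When tastes differ, the loss persists even if the surviving action is also good. Which kinds of information prevent this, and how reliably?

Koh and Li (2026), henceforth KL, study this question with two actions and public signals. Their main result (Theorem 1) says that the efficiency probability tends to one along a sequence of experiments if and only if two conditions hold. The first is *path balance*: along a deterministic learning path, both beliefs tend to one. The second is that the high-state log-likelihood ratio has vanishing mean, and variance of smaller order than the mean. Necessity is proved under a uniform upper bound on log-likelihood ratios and a non-tangency assumption on the path. Their Theorem 2 gives an exponential upper bound on the failure probability for one family of experiments, binary bad news.

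**Efficiency without restrictions on signals or paths.** Our Theorem 1 covers all experiments, including those with conclusive good news, and all learning paths. Under path balance, efficiency is equivalent to a single condition on truncated moments. It can hold while the untruncated mean diverges.

At the *critical* priors that KL exclude, path balance fails, yet some experiments are approximately efficient. We identify exactly which. They must generate *setbacks*, meaning unfavorable signals about a good action. Setbacks must be rare enough to miss the lagging action while it is still being sampled, and frequent enough to hit the leading action afterwards. So KL's theorem is false without its non-tangency assumption.

**How likely is failure under a given experiment?** Theorem 2 bounds the failure probability between $ce^{-CI}$ and $Ce^{-cI}$, where $I$ is an explicit index of the experiment and the constants do not depend on the experiment. Theorem 1 is its limiting form.

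**Is bad news the best way to slow learning?** Under path balance it is, up to constants in the exponent, when speed is measured by Hellinger distance (Proposition 1). KL conjecture that binary bad news attains their whole speed–balance frontier exactly. This fails for every taste distribution, at some path-balanced prior and some discount factor (Proposition 2).

### 1.1 Related Literature

**Social learning and greedy bandits.** The model, the deterministic path and the reduction to the state in which both actions are good are due to KL. So is the use of Ville's inequality to make abandonment permanent. Acemoglu, Makhdoumi, Malekian and Ozdaglar (2022) study learning from reviews of one product. Banihashem, Hajiaghayi, Shin and Slivkins (2023) bound the probability that myopic agents without taste shocks abandon the better Bernoulli arm. Slivkins, Xu and Zuo (2025) characterize the reward structures under which greedy play succeeds. Here payoffs are fixed, and the bounds are uniform over signal structures.

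**Random walks and small noise.** Our concentration lemma combines exponential martingales with Grönwall's inequality, as in Darling and Norris (2008) and KL's Theorem 2. Truncated moments are the classical tool for deciding when a random walk diverges in probability (Kesten and Maller, 1994). The critical case resembles the selection of a solution of a differential equation by small Lévy noise (Flandoli and Högele, 2014; Pavlyukevich and Pilipenko, 2020). In our problem both actions face the same noise, and selection arises because they are sampled for different lengths of time.

## 2. Model

**Actions and preferences.** We use KL's model under full transparency. Actions $i=1,2$ have independent values $\theta_i\in\{0,1\}$. The agent at date $t=0,1,\dots$ draws a taste $\lambda_t\in[0,\bar\lambda]^2$ independently from $\nu$, and earns $\lambda_{it}+\theta_i$ from action $i$. Here $0<\bar\lambda<1$, and $\nu$ has a density lying between two positive constants. The agent picks the action $i_t$ that maximizes $\lambda_{it}+\mu_{it}$, where $\mu_{it}$ is the public belief that $\theta_i=1$.

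The prior $\mu_0\in(0,1)^2$ satisfies $\min_i\mu_{i0}<1-\bar\lambda$. KL impose this bound on both coordinates. Some bound is needed, since bad-news experiments are exactly efficient when both priors exceed $1-\bar\lambda$.

**Signals.** Each choice of action $i$ publicly reveals a fresh draw from $\phi^{\theta_i}$. An *experiment* is any pair $\phi=(\phi^0,\phi^1)$ with $\phi^0\ne\phi^1$. Let $Z\in(-\infty,\infty]$ be the log-likelihood ratio of $\phi^1$ to $\phi^0$, distributed under $\phi^1$. Then $\mathbb Ee^{-Z}\le1$.

Conversely, any law other than $\delta_0$ with $\mathbb Ee^{-Z}\le 1$ comes from an experiment: put the remaining $\phi^0$-mass on a conclusive bad signal. *Binary bad news* $\phi^p$ is the case $Z\equiv-\log(1-p)$.

**Asymptotic efficiency.** Let $E$ be the event that per-period regret tends to zero. Write $V(\phi)$ for its ex ante probability.

**The learning path.** Let $\ell(x)=e^x/(1+e^x)$, $x_{i0}=\ell^{-1}(\mu_{i0})$ and $x^*=\ell^{-1}(1-\bar\lambda)$. Let $\Gamma_i(\mathbf x)$ be the probability that action $i$ is chosen at log-odds $\mathbf x$. The learning path solves
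$$\dot{\mathbf x}(s)=\mathbf\Gamma(\mathbf x(s)),\qquad \mathbf x(0)=(x_{10},x_{20}).$$
Both coordinates are nondecreasing and their sum diverges. A coordinate that passes $x^*$ has choice probability bounded away from zero from then on, so it diverges. The following cases are therefore exhaustive.

**Definition 1.** The prior is *balanced* if $\min_ix_i(\infty)=\infty$, *critical* if $\min_ix_i(\infty)=x^*$, and *imbalanced* if $\min_ix_i(\infty)<x^*$.

The first case is KL's path balance. Their Assumption 1 excludes exactly the second.

**Lemma 1.** *For every $\nu$ there is a critical prior with $\max_i\mu_{i0}<1-\bar\lambda$. All critical priors lie on at most two trajectories.*

## 3. Efficiency under Transparency

**Which features of an experiment matter?** Write $\bar z=\max\{-1,\min\{z,1\}\}$, $z^\pm=\max\{\pm z,0\}$ and $\log_+z=\max\{\log z,0\}$.

**Definition 2.** The *drift* of an experiment is $h=\mathbb E\bar Z$, which is positive by Lemma 2. For $y\in(0,1]$, let
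$$Q(y)=\frac{\mathbb E\min\{Z^2/y^2,1\}}{h},\qquad J^\pm(y)=\frac{\mathbb E\log_+(\bar Z^\pm/y)}{h}.$$

The quantity $Q(y)$ measures the noise in $1/h$ signals relative to the scale $y$. The quantities $J^+(y)$ and $J^-(y)$ count favorable and unfavorable signals larger than $y$, with logarithmic weights.

**Theorem 1.** *Let $(\phi_n)$ be any sequence of experiments. Then $V(\phi_n)\to1$ if and only if one of the following holds.*

*(i) The prior is balanced and $Q_n(1)\to0$, that is, $\mathbb E\bar Z_n^2=o(\mathbb E\bar Z_n)$.*

*(ii) The prior is critical and there are $y_n\in(0,1)$ with*
$$Q_n(y_n)\to0,\qquad J_n^+(y_n)\to0,\qquad J_n^-(y_n)\to\infty .$$

Neither condition on the experiments involves the taste distribution. When the $Z_n$ are uniformly bounded above, the condition in (i) is equivalent to KL's two moment conditions. One direction uses $|\mathbb EZ-h|\le\mathbb EZ^2$. For the other, Lemma 2(a) and Cauchy–Schwarz give $\mathbb E[Z^2;|Z|>1]=O(h\sqrt{Q(1)})$. Outside KL's hypotheses the answers differ.

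**Example 1 (Rare, very good news).** Let $Z=p^{-3}$ with probability $p^2$, and $Z=p$ otherwise. As $p\to0$ we have $\mathbb EZ\to\infty$ but $Q(1)\sim2p$. Hence $V\to1$ at every balanced prior. ◇

**Example 2 (Setbacks).** Let $p=e^{-3n^2}$. Let $Z_n=-1$ with probability $p/n$, and $Z_n=p$ otherwise. For large $n$ this defines a three-signal experiment with $|Z_n|\le1$ and $h_n\sim p$. At $y_n=e^{-n^2}$,
$$Q_n(y_n)\sim1/n,\qquad J_n^+(y_n)=0,\qquad J_n^-(y_n)\sim n.$$
Hence $V\to1$ at every critical prior, although path balance fails. Binary bad news cannot achieve this, because it has $J^-\equiv0$. ◇

**How likely is failure?** Let $\chi(u)=\cosh u-1$. Define $R=R(\phi)$ as the unique positive root of
$$\mathbb E\chi(R\bar Z)=Rh,$$
and let
$$R^*(\phi)=\sup_{0<y<1}\ \min\Big\{J^-(y),\ \log_+\frac1{Q(y)+J^+(y)}\Big\}.$$

**Theorem 2.** *Let $I=R$ if the prior is balanced, $I=R^*$ if it is critical, and $I=0$ if it is imbalanced. There are $c,C>0$, depending only on $(\mu_0,\bar\lambda,\nu)$, such that every experiment satisfies*
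$$ce^{-CI(\phi)}\ \le\ 1-V(\phi)\ \le\ Ce^{-cI(\phi)}.$$

Theorem 1 follows at once. Lemma 2(c) shows that $R\to\infty$ if and only if $Q(1)\to0$, and the condition in (ii) says that $R^*\to\infty$.

*Proof sketch of Theorem 2.* The full proof is in Appendix B. Beliefs follow the learning path outside an event of probability $Ce^{-cR}$. Conversely, an exponential function of the two log-odds, with exponent of order $1+R$, is a submartingale. This forces abandonment with probability at least $ce^{-CR}$.

At a critical prior, the outcome depends on the side of the path on which beliefs settle. The lagging action is sampled about $1/h$ times. The leading action is sampled forever, but the effect of its $k$th signal decays exponentially in $kh$. A signal of size $z$ about the leader therefore matters at scale $y$ during about $\log(z/y)/h$ samples. This is the source of $J^\pm$. Failure is unlikely exactly when a setback to the leader is likely to outweigh all other noise. □

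**Example 3 (Two routes to bad news).** Fix a balanced prior. Binary bad news has $R\asymp1/p$, so the exponent in KL's Theorem 2 has the right order.

KL's Example 1 instead reports only whether a Gaussian signal falls below $-K$. Let $p_\vartheta$ be the probability of that event when the value is $\vartheta$. For large $K$, $\bar Z=-1$ with probability $p_1$, and $\bar Z\sim p_0$ otherwise. Thus $R\asymp\log(p_0/p_1)\asymp K$, while $\log(1/h)\asymp K^2$. The failure probability is $\exp(-\Theta(\sqrt{\log(1/h)}))$, which vanishes more slowly than any power of the drift. ◇

## 4. The Price of Balance

**How much information must be given up?** Measure the informativeness of one signal by the squared Hellinger distance $\mathsf H(\phi)=1-\mathbb Ee^{-Z/2}$. The number of signals needed to test an action's value at a fixed error level is of order $1/\mathsf H$. Let
$$\mathcal L(s)=\inf\{1-V(\phi):\mathsf H(\phi)\ge s\}.$$

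**Proposition 1.** *As $s\to0$,*
$$-\log\mathcal L(s)\asymp\begin{cases}1/s&\text{at a balanced prior,}\\ \log\log(1/s)&\text{at a critical prior,}\\ 1&\text{at an imbalanced prior.}\end{cases}$$
*Binary bad news attains the first order, and Example 2 attains the second.*

**Does binary bad news trace out the frontier?** KL measure speed by the discounted frequency with which an action of highest value is chosen,
$$\mathsf S_\delta(\phi)=(1-\delta)\sum_{t\ge0}\delta^t\Pr\big(\theta_{i_t}=\max_i\theta_i\big).$$
In the last footnote of their Section 3, they conjecture that binary bad news attains every point of the $(\mathsf S_\delta,V)$ frontier. Critical priors are not generic, but the benefit of setbacks extends to nearby balanced priors.

**Proposition 2.** *For every $\nu$ there are a balanced prior with $\max_i\mu_{i0}<1-\bar\lambda$, a discount factor $\delta$, and a three-signal experiment $\phi$ with the following property. Every $p\in(0,1]$ with $V(\phi^p)\ge V(\phi)$ has $\mathsf S_\delta(\phi^p)<\mathsf S_\delta(\phi)$.*

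## 5. Conclusion

Under transparency, the three kinds of prior call for different information. A balanced prior needs signals that keep beliefs near the learning path. A critical prior needs signals that push beliefs off the path in the right direction. At an imbalanced prior, no experiment comes close to efficiency. We have not identified the sharp constants in Theorem 2 or the exact speed–balance frontier.

## References

Acemoglu, D., A. Makhdoumi, A. Malekian and A. Ozdaglar (2022). Learning from reviews: The selection effect and the speed of learning. *Econometrica* 90.

Banihashem, K., M. Hajiaghayi, S. Shin and A. Slivkins (2023). Bandit social learning: Exploration under myopic behavior. arXiv:2302.07425.

Darling, R. W. R. and J. R. Norris (2008). Differential equation approximations for Markov chains. *Probability Surveys* 5. arXiv:0710.3269.

Flandoli, F. and M. Högele (2014). A solution selection problem with small symmetric stable perturbations. arXiv:1407.3469.

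Kesten, H. and R. A. Maller (1994). Infinite limits and infinite limit points of random walks and trimmed sums. *Annals of Probability* 22, 1473–1513.

Koh, A. and R. Li (2026). Balanced social learning. arXiv:2610.25814.

Pavlyukevich, I. and A. Pilipenko (2020). Generalized selection problem with Lévy noise. arXiv:2004.05421.

Slivkins, A., Y. Xu and S. Zuo (2025). Greedy algorithm for structured bandits: A sharp characterization of asymptotic success/failure. arXiv:2503.04010.

---

## Appendix A. Preliminaries

**Notation.** From now on $\mathbb P$ and $\mathbb E$ are conditional on $\theta=(1,1)$. The constants $c,C>0$ may change from line to line and never depend on the experiment.

Let $(Z_{ik})_{i=1,2;\,k\ge0}$ be independent copies of $Z$, and let $(U_t)$ be independent uniform variables on $[0,1]$. Let $X_t$ be the public log-odds, and let $N_i(t)$ count the choices of action $i$ before date $t$. Action 1 is chosen when $U_t\le\Gamma_1(X_t)$. The chosen coordinate then moves by $Z_t:=Z_{i_t,N_{i_t}(t)}$.

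Write $\mathcal F_t$ for the history before date $t$, and $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. For a stream of signals, $S(k)$ is the sum of the first $k$ terms and $\bar S(k)$ is the sum of their truncations.

### A.1 Facts from KL

The following facts hold for every experiment and every interior prior.

1. (KL, Lemmas 4 and 5.) The event $E$ occurs almost surely in each state other than $(1,1)$. Beliefs converge, and an action with positive choice probability at the limit beliefs is chosen infinitely often. In state $(1,1)$, $E$ coincides almost surely with the event that both actions are chosen infinitely often, and with the event $\mu_t\to(1,1)$.
2. (KL, Lemma 6.) At a finite stopping time, the unused signals and future taste draws are independent of the past and have their original joint law.
3. (KL, Appendix B.1.) The density of $\lambda_2-\lambda_1$ at $z\in[-\bar\lambda,\bar\lambda]$ lies between $c(\bar\lambda-|z|)$ and $C(\bar\lambda-|z|)$. In particular, $\mathbf\Gamma$ is Lipschitz.

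Fact 1 gives $1-V=\mu_{10}\mu_{20}\mathbb P(E^c)$ and, up to null sets,
$$E=\{\min_iX_{i\infty}>x^*\},\qquad A:=\{\min_iX_{i\infty}<x^*\}\subseteq E^c .$$

Since $e^{-S(k)}$ is a supermartingale, Ville's inequality gives
$$\mathbb P\big(\inf_kS(k)\le-b\big)\le e^{-b}.\tag{1}$$
Also $S(k)\to\infty$ almost surely, because $\mathbb Ee^{-Z/2}<1$.

### A.2 Moment bounds

Let $\Psi(r)=\mathbb E\chi(r\bar Z)$. Its power series shows that $\Psi(r)/r$ increases strictly from $0$ to $\infty$, so $R$ is well defined. It also shows that $\Psi(r)/r^2$ is nondecreasing.

**Lemma 2.**

*(a) $h>0$ and $\mathbb E[e^{-Z};Z<-1]\le4h$.*

*(b) $\Psi(r)\le r^2h/R$ for $0\le r\le R$, and $\Psi(r)\ge r^2h/R$ for $r\ge R$.*

*(c) $h\le Q(1)$ and $e^{-R}\le Q(1)\le2/R$.*

*(d) $e^{r\min\{z,1\}}\ge1+r\bar z+\chi(r\bar z^+)$ for $r\ge1$ and $z\in[-\infty,\infty]$.*

*Proof.* (a) The function $e^{-z}-1+\bar z$ is nonnegative and vanishes only at $0$ and $\infty$. It is at least $e^{-z}/4$ for $z<-1$. Its expectation is at most $h$, which gives the bound. If $h=0$, then $Z\in\{0,\infty\}$ and $\mathbb P(Z=\infty)=h=0$, so $\phi^0=\phi^1$.

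(b) This is the monotonicity of $\Psi(r)/r^2$.

(c) Use $h^2\le\mathbb E\bar Z^2$ and $R^2\bar z^2/2\le\chi(R\bar z)\le\bar z^2\chi(R)\le\bar z^2Re^R$.

(d) For $z\ge0$ this is $\sinh u\ge u$. For $-1\le z\le0$ it is $e^u\ge1+u$. For $z<-1$ the right side is $1-r\le0$. □

### A.3 Concentration

**Lemma 3.** *Fix $b,T>0$. Each of the following events has probability at least $1-Ce^{-cR}$, with constants that may depend on $b$ and $T$.*

*(a) $S(k)\ge kh/2-b$ and $\bar S(k)\le2kh+b$ for all $k$.*

*(b) $\|X_t-\mathbf x(th)\|_\infty\le b$ for all $t\le T/h$.*

*(c) $X_{i\infty}>x^*$ for each $i$ with $x_i(\infty)=\infty$.*

*(d) The event $A$, if the prior is imbalanced.*

*Proof.* We may assume that $R$ is large, so that $h$ and $Q(1)$ are small. By Markov's inequality,
$$\mathbb P(|Z|>1)\le hR/\chi(R)\le Che^{-R/2}.\tag{2}$$
The inequality $e^u\le1+u+2\chi(u)$ and Lemma 2(b) give
$$\mathbb Ee^{\pm r\bar Z}\le1\pm rh+2r^2h/R\qquad(0\le r\le R).\tag{3}$$

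(a) Apply Ville's inequality and (3) with $r=R/8$. Outside an event of probability $2e^{-Rb/8}$, we have $|\bar S(k)-kh|\le kh/4+b$ for all $k$. Let $k_0=\lceil R/h\rceil$. By (2), $S=\bar S$ up to $k_0$ outside an event of probability $Ce^{-cR}$. The lower bound then holds up to $k_0$, with slack at least $R/4$ at $k_0$.

For later $k$, Lemma 2(a) and Cauchy–Schwarz give
$$\mathbb Ee^{-Z/2}\le\mathbb Ee^{-\bar Z/2}+\mathbb E[e^{-Z/2};Z<-1]\le1-\tfrac h2+\tfrac h4Q(1)+2h\sqrt{Q(1)}\le e^{-h/4}.$$
So $e^{-(S(k)-kh/2)/2}$ is a supermartingale, and the slack is lost with probability at most $e^{-R/8}$.

(b) By (3), the martingale differences $d_t=\mathbf 1\{i_t=i\}\bar Z_t-h\Gamma_i(X_t)$ satisfy $\mathbb E_te^{\pm rd_t}\le e^{2r^2h/R}$. Fix $\eta\in(0,4T)$ and take $r=\eta R/(4T)$. The partial sums up to date $T/h$ then stay within $\eta$ outside an event of probability $2e^{-\eta^2R/(8T)}$. By (2), no signal is truncated during those dates, outside an event of probability $Ce^{-R/2}$. Grönwall's inequality now bounds the deviation from the path by $C(\eta+h)$. Take $\eta$ small.

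(c) Choose $T$ with $x_i(T)>x^*+2$. Apply (b) with $b=1$ up to date $\lceil T/h\rceil$. Then apply (a) with $b=1$ to the unused signals about action $i$.

(d) Say $x_2(\infty)<x^*$. Choose $b$ and $T$ with $\ell(x_1(T)-2b)-\ell(x_2(\infty)+b)>\bar\lambda$, and apply (b) and (a) in the same way. On the resulting event, action 2 is never chosen from date $\lceil T/h\rceil$ on, and its log-odds are below $x^*$. □

## Appendix B. Proof of Theorem 2

**Outline.** We prove the slightly stronger bounds
$$ce^{-CI}\le\mathbb P(A)\le\mathbb P(E^c)\le Ce^{-cI}.\tag{4}$$
Section B.1 proves a lower bound valid at every prior, which settles the balanced and imbalanced cases. Sections B.2 and B.3 describe deviations from a critical path. Sections B.4 and B.5 prove the upper and lower bounds at a critical prior.

### B.1 A lower bound at every prior

**Lemma 4.** $\mathbb P(A)\ge ce^{-CR}$.

*Proof.* Label the actions so that $x_{10}\ge x_{20}$. Then $x_{20}<x^*$. Choose $d\in(0,1)$ small and then $H>1$ large, so that
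$$\gamma:=\Gamma_1(x_{10}-2d,\,x_{20}+d)>0,\qquad\ell(x_{10}+H-2)-\ell(x_{20}+d)>\bar\lambda.$$
Put $m=\lceil2/\gamma\rceil$ and $\eta=(1-e^{-d})/2$.

*Step 1: action 1 is high.* Suppose that $X_1\ge x_{10}+H-1$ and $X_2\le x_{20}+d$ at a stopping time. By (1), with conditional probability at least $1/2$, $X_1$ never falls more than $1$ below its current value. Action 2 is then never chosen again, and $A$ occurs.

*Step 2: action 2 is low.* Suppose that $X_1\ge x_{10}-d$ and $X_2\le x_{20}-mH$ at a stopping time. We show that $A$ has conditional probability at least $c$.

Let $T_H=\min\{j:S(j)\ge H\}$. Let $k\ge1$ be the least integer with $\mathbb P(T_H>k)\le\eta$, so that $\mathbb P(T_H>k-1)>\eta$. Consider three independent events.

- The partial sums of the unused stream of action 1 reach $H$ within $k$ steps and never fall to $-d$. By (1), this has probability at least $1-e^{-d}-\eta=\eta$.
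- The first $m(k-1)$ partial sums of the unused stream of action 2 are at most $mH$. Splitting the stream into $m$ blocks shows that this has probability at least $\eta^m$.
- At least $k$ of the next $1+m(k-1)$ uniform variables, including the first, are at most $\gamma$. The waiting time for $k-1$ such values has mean at most $m(k-1)/2$. By Markov's inequality, this event has probability at least $\gamma/2$.

On the intersection, induction over these dates shows that $\Gamma_1\ge\gamma$ throughout. Indeed, action 1 is chosen first, so action 2 is chosen at most $m(k-1)$ times. Hence $X_2\le x_{20}$ and $X_1\ge x_{10}-2d$. Action 1 is therefore chosen at least $k$ times, and the region of Step 1 is reached.

*Step 3: reaching one of the two regions.* Let $W_{1t}$ be the sum of $\min\{Z_s,1\}$ over the choices of action 1 before date $t$. Let $W_{2t}$ be the sum of $\max\{Z_s,-1\}$ over the choices of action 2. Then $X_{1t}\ge x_{10}+W_{1t}$ and $X_{2t}\le x_{20}+W_{2t}$.

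Let $\rho$ be the exit time of $W$ from $(-d,H)\times(-mH,d)$. Before $\rho$ we have $\Gamma_1\ge\gamma$, so $\rho$ is almost surely finite. Fix $a\ge1$ with $e^{H-ad}\le\eta$, and put
$$r=\max\{1,aR/\gamma\},\qquad M_t=(e^{rW_{1t}}-e^{-rd})\,e^{-arW_{2t}}.$$
By Lemma 2(d),
$$\alpha:=\mathbb Ee^{r\min\{Z,1\}}-1\ge\mathbb E\chi(r\bar Z^+),\qquad\beta:=\mathbb Ee^{-ar\max\{Z,-1\}}-1\ge\mathbb E\chi(r\bar Z^-)-arh.$$
For $t<\rho$ we have $M_t>0$ and $\Gamma_1\ge\gamma\Gamma_2$. Since $\alpha\ge0$, Lemma 2(b) gives
$$\mathbb E_tM_{t+1}-M_t\ge M_t(\Gamma_1\alpha+\Gamma_2\beta)\ge M_t\Gamma_2\big(\gamma\Psi(r)-arh\big)\ge0.$$
The stopped process is bounded in absolute value by $e^{Cr}$. Hence $\mathbb EM_\rho\ge M_0\ge2\eta$.

Only one coordinate moves at each date. If $W_{1\rho}\le-d$, then $M_\rho\le0$. If $W_{2\rho}\ge d$, then $M_\rho\le e^{r(H-ad)}\le\eta$. The other two exits therefore have total probability at least $\eta e^{-Cr}$. They land in the regions of Steps 1 and 2. □

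For balanced priors, (4) follows from Lemmas 3(c) and 4. For imbalanced priors, Lemmas 3(d) and 4 give $\mathbb P(A)\ge\max\{1-Ce^{-cR},ce^{-CR}\}$, which is bounded away from zero.

### B.2 The critical curve

For the rest of Appendix B the prior is critical. Relabel the actions so that $x_1(\infty)=\infty$ and $x_2(\infty)=x^*$. Call action 1 the *leader* and action 2 the *laggard*.

If $\Gamma_i$ vanished on the path, then $x_i$ would stay fixed below $x^*$ forever. So both choice probabilities are positive along the path. It is therefore the graph $x_2=g(x_1)$ of an increasing function with $g'=\Gamma_2/\Gamma_1$ and $g(\infty)=x^*$.

Fix $b\in(0,1)$ small enough for two properties to hold. First, the trajectory extends backward to $x_1=x_{10}-b$ with both choice probabilities positive. Second, $\Gamma_1,\Gamma_2\ge c$ within sup-distance $b$ of $\{\mathbf x(s):0\le s\le1\}$. Extend $g$ to the left of $x_{10}-b$ by its tangent line, and set $g'(\infty)=0$. Define
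$$D(x,v)=\Gamma_2(x,g(x)+v)-g'(x)\,\Gamma_1(x,g(x)+v).$$

**Lemma 5.** *For $x\ge x_{10}-b$, $z\in(-\infty,\infty]$ and $v\in\mathbb R$:*

*(a) $g'(x)\le Ce^{-2x}$ and $|g(x+z)-g(x)|\ge ce^{-2x}|\bar z|$.*

*(b) $|g(x+z)-g(x)-g'(x)\bar z|\le Ce^{-2\min\{x,x+z\}}\bar z^2$.*

*(c) $vD(x,v)\ge0$ and $|D(x,v)|\le C(e^{-x}+|v|)|v|$.*

*Proof.* Let $\pi(u)=\nu(\lambda_2-\lambda_1>\bar\lambda-u)$. By Fact 3, $\pi(u)\asymp u^2$ on $(0,2\bar\lambda)$, and for all real $u,u'$,
$$|\pi(u)-\pi(u')|\le C\max\{|u|,|u'|\}\,|u-u'|.\tag{5}$$
On the curve $\Gamma_2=\pi(u(x))$, where
$$u(x)=1-\ell(x)-[\ell(x^*)-\ell(g(x))]\in(0,e^{-x}].$$
Moreover, $\Gamma_1$ is positive on the curve and tends to one, so $\Gamma_1\ge c$ there.

It follows that $g'\le Ce^{-2x}$, and hence $x^*-g\le Ce^{-2x}$. Substituting into the formula for $u$ gives $u\ge ce^{-x}$ for large $x$. By compactness this holds on the whole curve. Thus $g'\asymp e^{-2x}$.

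Next, $|u'(x)|\le Ce^{-x}$ and $g'=\pi(u)/(1-\pi(u))$. By (5), $g'$ is Lipschitz with $|g''|\le Ce^{-2x}$ almost everywhere.

The upper bounds on $g'$, $|g''|$ and $x^*-g$ persist on the tangent line. The lower bound on $g'$ persists down to $x_{10}-2$, which gives (a). Part (b) follows from Taylor's formula when $|z|\le1$, and from the bounds on $g'$ and $x^*-g$ when $|z|>1$. Finally,
$$D(x,v)=(1+g'(x))\,[\Gamma_2(x,g(x)+v)-\Gamma_2(x,g(x))],$$
so (c) follows from monotonicity of $\Gamma_2$ in its second argument and (5). □

### B.3 Small and large signals

Assume $h\le1/2$. Let $Y_t=X_{2t}-g(X_{1t})$ be the height above the curve, so that $Y_0=0$. Let $D_t=D(X_{1t},Y_t)$. Then $Y_{t+1}=Y_t+\Delta_t$, where
$$(\Delta_t,w_t)=\begin{cases}(Z_t,\ 1)&\text{if }i_t=2,\\ \big(g(X_{1t})-g(X_{1t}+Z_t),\ -g'(X_{1t})\big)&\text{if }i_t=1.\end{cases}$$
The weight $w_t$ linearizes $\Delta_t$ and satisfies $\mathbb E_tw_t=D_t$.

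Let $\Omega_0$ be the event that Lemma 3(a) holds for both streams. Then $\mathbb P(\Omega_0^c)\le Ce^{-cR}$. Put
$$k_2=\lceil2(x^*-x_{20}+2)/h\rceil,\qquad\tau=\inf\{t:N_2(t)=k_2\}.$$
On $\Omega_0\cap\{\tau<\infty\}$ we have $X_{2t}\ge x^*+1$ for all $t\ge\tau$, and so $Y_\tau\ge1$. On $\Omega_0\cap\{\tau=\infty\}$ we have $g(X_{1t})\to x^*$. Consequently, the following hold on $\Omega_0$ for any $\epsilon>0$ and any finite $t_0\le\tau$.

- **(F)** If $Y_t\le-\epsilon$ for $t_0\le t\le\tau$, then $\tau=\infty$ and $A$ occurs.
- **(S)** If $\tau<\infty$, or if $Y_t\ge\epsilon$ for $t_0\le t\le\tau$, then $X_{2\infty}>x^*$.

Now fix $y\in(0,1)$ with $Q(y)\le1$. Omit the argument $y$ from $Q$ and $J^\pm$, and write $J=J^++J^-$. Note that $\mathbb P(|Z|>y)\le hQ$. Hence $h_y:=\mathbb E[Z;|Z|\le y]$ satisfies
$$|h_y-h|\le hQ,\qquad0\le h_y\le\min\{2h,y\}.\tag{6}$$

We classify signals as follows.

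- A laggard signal $Z_{2k}$ is *large* if $k<k_2$ and $|Z_{2k}|>y$.
- A leader signal $Z_{1k}$ is *large* if $|\bar Z_{1k}|>ye^{kh}$. It is moreover *decisive* if $|\bar Z_{1k}|>ye^{4kh}$.
- A signal that is not large is *small*.

Each signal is large with probability at most $hQ\le1/2$. The expected number of large laggard signals is at most $CQ$. Summing over $k$, the expected number of large leader signals of sign $\pm$ is at most $J^\pm+hQ$. The expected number of decisive signals of sign $\pm$ is at least $J^\pm/4$.

Let $G^\pm$ be the event that a decisive signal exists and that every large signal is a leader signal of sign $\pm$. For a bounded stopping time $\rho\le\tau$, let $B_\rho$ be the event that no signal unused at $\rho$ is large. Independence and the inequalities $e^{-2q}\le1-q\le e^{-q}$ on $[0,1/2]$ give
$$\mathbb P(G^-)\ge1-e^{-J^-/4}-J^+-CQ,\tag{7}$$
$$\mathbb P(G^+)\ge ce^{-2J^-}\big(1-e^{-J^+/4}\big),\qquad\mathbb P(B_\rho\mid\mathcal F_\rho)\ge ce^{-2J}.\tag{8}$$
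For $G^+$, first condition on the absence of the forbidden large signals. This preserves independence and does not lower the probability that a given signal is positive and decisive.

Define the error $\xi_t$ by
$$Y_{t+1}-Y_t=h_yD_t+\Delta_t\mathbf 1\{Z_t\text{ large}\}+\xi_t,\tag{9}$$
that is, $\xi_t=\Delta_t\mathbf 1\{Z_t\text{ small}\}-h_yD_t$. Let
$$\Xi_\rho=\mathbf 1_{\Omega_0}\sup_{\rho\le s\le t\le\tau}\Big|\sum_{j=s}^{t-1}\xi_j\Big|.$$

**Lemma 6.** *Both $\mathbb E[\Xi_\rho\mid\mathcal F_\rho]$ and $\mathbb E[\Xi_\rho\mid\mathcal F_\rho,B_\rho]$ are at most $Cy\sqrt Q$.*

*Proof.* Write $\hat{\mathbb E}$ for either conditional expectation. Under either law, the unused signals and future uniform variables are independent. On its small values, the law of each unused signal is the law of $Z$ multiplied by a constant in $[1,1+2hQ]$.

Let $\tau'$ be the earlier of $\tau$ and the first date with $X_{1t}<x_{10}-b+hN_1(t)/2$. On $\Omega_0$ we have $\tau'=\tau$. All sums over $t$ below run over $\rho\le t<\tau'$. If $Z_{1k}$ is drawn at such a date, then $|w_t|\le Ce^{-kh}$ by Lemma 5(a). Hence $\sum_t|w_t|\le C/h$. We also use
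$$\sum_{k\ge0:\ z\le ye^{kh}}e^{-jkh}\le\frac2h\min\{1,y/z\}^j\qquad(j=1,2;\ 0<z\le1).\tag{10}$$

Put $L_t=w_t\bar Z_t\mathbf 1\{Z_t\text{ small}\}$ and split
$$\xi_t=(L_t-\hat{\mathbb E}_tL_t)+(\hat{\mathbb E}_tL_t-h_yD_t)+(\Delta_t-w_t\bar Z_t)\mathbf 1\{Z_t\text{ small}\}.$$

*First term.* By (10),
$$\hat{\mathbb E}\sum_tL_t^2\le2k_2\,\mathbb E[Z^2;|Z|\le y]+C\sum_ke^{-2kh}\,\mathbb E[\bar Z^2;|\bar Z|\le ye^{kh}]\le Cy^2Q.$$
By Doob's inequality, this term contributes at most $Cy\sqrt Q$ to $\hat{\mathbb E}\,\Xi_\rho$.

*Second term.* Signals with $|Z_t|\le y$ are small. Since $\hat{\mathbb E}_tw_t=D_t$ and $0\le h_y\le y$,
$$|\hat{\mathbb E}_tL_t-h_yD_t|\le2hQy\,\hat{\mathbb E}_t|w_t|+\hat{\mathbb E}_t\big[|L_t|;|Z_t|>y\big].$$
Only leader signals enter the last expectation. By (10), the expected sum over $t$ is at most
$$CyQ+C\sum_ke^{-kh}\,\mathbb E\big[|\bar Z|;\,y<|\bar Z|\le ye^{kh}\big]\le CyQ+\frac{Cy}{h}\mathbb P(|Z|>y)\le CyQ.$$

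*Third term.* It vanishes for laggard signals. On $\Omega_0$, Lemma 5(b) bounds it by $Ce^{-kh}\bar Z_{1k}^2$ when $Z_{1k}$ is drawn and is small. By (10), the expected total is at most $Ch^{-1}\mathbb E\min\{\bar Z^2,y|\bar Z|\}\le CyQ$.

Since $Q\le1$, the three bounds prove the lemma. □

**Lemma 7.** *There is a constant $\eta>0$ such that, on $\Omega_0\cap\{\Xi_0\le\eta y\}$, the event $G^+$ implies $A$ and the event $G^-$ implies $X_{2\infty}>x^*$.*

*Proof.* On $G^\pm$ put $\tilde Y=\mp Y$. Every large signal then raises $\tilde Y$. Let $Z_{1k}$ be the first decisive signal, and let $t_1\le\infty$ be the date at which it is drawn. Since $ye^{4kh}<1$,
$$t_1\wedge\tau\le k+k_2\le(\log(1/y)+C)/h.$$

*Before the decisive signal.* Let $v_t=\tilde Y_t^-$. By (6), (9) and Lemma 5(c), for $t\le t_1\wedge\tau$,
$$v_t\le\eta y+Ch\sum_{s<t}(e^{-X_{1s}}+v_s)\,v_s.$$
On $\Omega_0$, separating the dates of the two actions gives
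$$h\sum_{s<t_1\wedge\tau}(e^{-X_{1s}}+y)\le Ch\Big(k_2+\sum_{j\ge0}e^{-jh/2}\Big)+y(\log(1/y)+C)\le C.$$
The discrete Grönwall inequality therefore gives $v_t\le C'\eta y$ as long as all earlier values are at most $y$. If $C'\eta<1$, induction gives this bound for all $t\le t_1\wedge\tau$.

On $G^+$ it follows that $t_1<\tau$, because $Y_\tau\ge1$ when $\tau$ is finite. On $G^-$ we may assume $t_1<\tau$, since otherwise $\tau$ is finite and (S) applies.

*The decisive signal.* Each earlier leader signal satisfies $|\bar Z_{1j}|\le ye^{4jh}<1$, so it is unaffected by truncation. On $\Omega_0$ we thus have $X_{1t_1}\le x_{10}+2kh+b$. Lemma 5(a) gives
$$|\Delta_{t_1}|\ge ce^{-4kh}|\bar Z_{1k}|\ge c_0y$$
for a constant $c_0>0$. For small $\eta$, it follows that $\tilde Y_{t_1+1}\ge c_0y/2$.

*Afterwards.* While $\tilde Y$ is positive, neither the term $h_yD_t$ nor a large signal can lower it. Take $\eta\le c_0/4$. Induction in (9) gives $\tilde Y_t\ge c_0y/4$ for $t_1<t\le\tau$. Now apply (F) on $G^+$ and (S) on $G^-$. □

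Lemmas 3(c), 6 and 7 and Markov's inequality yield
$$\mathbb P(E)\ge\mathbb P(G^-)-C\sqrt Q-Ce^{-cR},\qquad\mathbb P(A)\ge\mathbb P(G^+)-C\sqrt Q-Ce^{-cR}.\tag{11}$$

### B.4 The upper bound at a critical prior

The index $R^*$ is finite, since $Q(y)\ge Q(1)>0$. We may assume that $m:=R^*-1\ge4$. Choose $y$ with $J^-\ge m$ and $Q+J^+\le e^{-m}$. Then $Q(1)\le e^{-m}$, so Lemma 2(c) gives $R\ge m$ and $h\le1/2$. By (7) and (11), $\mathbb P(E^c)\le Ce^{-cm}$.

### B.5 The lower bound at a critical prior

Put $m=R^*+2$. We show that $\mathbb P(A)\ge ce^{-Cm}$. By Lemma 4 we may assume $R\ge C_0m$, where the constant $C_0$ is chosen last. In particular, $h\le Q(1)\le1/2$.

The functions $Q$ and $J$ are continuous and nonincreasing, and $J(1)=0$. By Cauchy–Schwarz,
$$Q(0+)=\mathbb P(Z\ne0)/h\ge1/Q(1)>1.$$
So $Q(\sigma)=1$ for some $\sigma\in(0,1)$.

If $J(\sigma)\le m$, let $y_0=\sigma$. Otherwise choose $y_0\in(\sigma,1)$ with $J(y_0)=m$. In both cases
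$$Q(y_0)\le1,\qquad J(y_0)\le m,\qquad Q(y_0)+J^+(y_0)\ge e^{-m}.$$
The last inequality is clear when $y_0=\sigma$. If it failed in the other case, then $J^-(y_0)>m-1$, and so $R^*\ge m-1$. This contradicts the definition of $m$.

Let $C_1\ge2$ be a large constant.

**Case I: $Q(y_0)\le e^{-C_1m}$.** Then $J^+(y_0)\ge e^{-m}/2$. At $y=y_0$, (8) and (11) give
$$\mathbb P(A)\ge ce^{-3m}-Ce^{-C_1m/2}-Ce^{-cC_0m}.$$
This suffices once $C_1$ and $C_0$ are large. We now fix $C_1$.

**Case II: $Q(y_0)>e^{-C_1m}$.** We show that the remaining noise can push beliefs below the curve, and that they can then stay there.

*Step 1: the scale.* Let $y=\max\{\sigma,y_0e^{-C_1m}\}$. Then $Q(y)\le1$ and
$$J(y)\le J(y_0)+\log(y_0/y)\,\mathbb P(|Z|>y)/h\le(1+C_1)m.$$
If $y>\sigma$, then $Q(y_0)\le(y/y_0)^2Q(y)+\mathbb P(|Z|>y)/h$. This gives $\mathbb P(|Z|>y)\ge he^{-C_1m}/2$. If $y=\sigma$, then $Q(y)=1$. In both cases, $W=\min\{|Z|/y,1\}$ satisfies
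$$\mathbb E\chi(rW)\ge\tfrac h2\min\{r^2,\ e^{-C_1m}\chi(r)\}\qquad(r\ge0).\tag{12}$$

*Step 2: staying below the curve.* By Lemma 6 there is a constant $K\ge1$ such that
$$\mathbb P(\Xi_\rho\le Ky/2\mid\mathcal F_\rho,B_\rho)\ge1/2$$
for every bounded stopping time $\rho\le\tau$.

Suppose that $\Omega_0$ and $B_\rho$ occur, that $\Xi_\rho\le Ky/2$, and that $Y_\rho\le-Ky$. Induction in (9), using Lemma 5(c), gives $Y_t\le-Ky/2$ for $\rho\le t\le\tau$. By (F) and (8),
$$\mathbb P(A)\ge ce^{-Cm}\,\mathbb P(Y_\rho\le-Ky)-Ce^{-cR}.\tag{13}$$

*Step 3: getting below the curve.* Let $\rho$ be the first date at which
$$Y_t\notin(-Ky,y),\qquad\text{or}\qquad\|X_t-\mathbf x(th)\|_\infty>b,\qquad\text{or}\qquad t=\lfloor1/h\rfloor.$$
Then $\rho<k_2\le\tau$. Fix $t<\rho$ and put $\zeta_t=-\Delta_t/y$. We bound the conditional mean and the positive part of $\bar\zeta_t$.

By Lemma 5(a), Lemma 5(b) and the inequality $|\bar z-z|\le z^2$,
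$$\big|\bar\zeta_t+y^{-1}w_tZ_t\mathbf 1\{|Z_t|\le y\}\big|\le C\min\{Z_t^2/y^2,1\}.$$
Since $Y_t<y$, Lemma 5(c) gives $D_t\le Cy$. Together with (6), this yields
$$\mathbb E_t\bar\zeta_t\ge-h_yD_t/y-ChQ\ge-Ch.$$

Next, each action is chosen with probability at least $c$, and $X_{1t}\le x_{10}+2$. A negative laggard signal gives $\bar\zeta_t^+=\min\{|Z_t|/y,1\}$. A positive leader signal gives at least $c$ times this quantity, by Lemma 5(a). So Lemma 2(d) yields, for $r\ge1$,
$$\mathbb E_te^{r\min\{\zeta_t,1\}}\ge1-Crh+c\,\mathbb E\chi(crW).$$

Let $r=C_2m$ and $\kappa=2(K+1)r$. By (12), the right side is at least $1+2\kappa h$ for all $m\ge2$ once the constant $C_2\ge1$ is large. Since $h\le2/(C_0m)$, a large $C_0$ gives $\kappa h\le1$. Then $1+2\kappa h\ge e^{\kappa h}$.

Define
$$M_t=\exp\big(r\min\{-Y_t/y,\,K+1\}-\kappa ht\big).$$
For $t<\rho$ we have $M_{t+1}\ge M_t\exp(r\min\{\zeta_t,1\}-\kappa h)$. So $M_{t\wedge\rho}$ is a submartingale. It starts at $1$ and is bounded by $e^{r(K+1)}$.

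Suppose that $Y_\rho>-Ky$ and $\|X_\rho-\mathbf x(\rho h)\|_\infty\le b$. Then either $Y_\rho\ge y$ or $h\rho\ge1/2$, and in both cases $M_\rho\le e^{-r}$. Optional stopping and Lemma 3(b) give
$$1\le e^{-r}+e^{r(K+1)}\big[\mathbb P(Y_\rho\le-Ky)+Ce^{-cR}\big].$$
Combining this with (13), we obtain $\mathbb P(A)\ge ce^{-Cm}-Ce^{-cR}$, with constants that do not depend on $C_0$. Taking $C_0$ large completes the proof of (4), and hence of Theorem 2. □

## Appendix C. Proofs of Remaining Results

### C.1 Proof of Lemma 1

Classify all starting points in $\mathbb R^2$ as in Definition 1. A point is balanced if and only if both coordinates exceed $x^*$ at some finite time. It is imbalanced if and only if the belief gap exceeds $\bar\lambda$ at some finite time. These two sets are open, disjoint and nonempty. Since $\mathbb R^2$ is connected, a critical point exists.

Say its leader is action 1, so that $x_2<x^*$. Run the path backward. While $x_1\ge x^*$, we have $\Gamma_1\ge\nu(\lambda_1\ge\lambda_2)>0$. So $x_1$ eventually falls below $x^*$, which gives the required prior.

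Along any trajectory with $x_1\ge x_{10}$, the height $v=x_2-g(x_1)$ satisfies $\dot v=D(x_1,v)$. By Lemma 5(c), $|v|$ is nondecreasing. A critical trajectory with the same leader has $v\to0$, so $v\equiv0$. Hence each leader has at most one critical trajectory. □

### C.2 Proof of Proposition 1

The inequality $1-e^{-z/2}\le(\bar z+\bar z^2)/2$ gives $\mathsf H\le h(1+Q(1))/2$. By Lemma 2(c) and $h\le1$, this is at most $Q(1)\le2/R$. So $\mathsf H\ge s$ implies $R\le2/s$. Binary bad news has $\mathsf H\asymp p$ and $R\asymp1/p$. Theorem 2 now settles the balanced case, and the imbalanced case is immediate from it.

For the critical case, let $\mathsf H\ge s$. Suppose that the minimum in the definition of $R^*$ equals $m\ge1$ at some $y$. Then $Q(1)\le Q(y)\le e^{-m}<1/2$. Hence $h\ge s$, and (6) gives $y\ge h/2$. It follows that
$$1\le J^-(y)\le Q(y)\log(1/y)\le e^{-m}\log(2/s).$$
Thus $R^*\le\max\{1,\log\log(2/s)\}$.

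Example 2, with $n$ real, has $\mathsf H\sim e^{-3n^2}/2$ and $R^*\ge\log n-O(1)$. It therefore attains this order. □

### C.3 Proof of Proposition 2

Take a critical prior $\mu^c$ from Lemma 1. Let $\mu^j$ be obtained from it by raising the laggard's log-odds by $1/j$. For large $j$, both coordinates of $\mu^j$ are below $1-\bar\lambda$.

These priors are balanced for large $j$. By continuous dependence on the starting point, the leader still passes $x^*$, so it diverges. By Section C.1, the height above the curve stays at least $1/j$. Hence the laggard also passes $x^*$.

*Choice of $\phi$ and $\delta$.* Binary bad news has $R^*=0$. By (4), there is $c_*>0$ such that $\mathbb P(A)\ge c_*$ at $\mu^c$ for every $p\in(0,1]$. By Example 2, we can fix a three-signal experiment $\phi$ with $\mathbb P(E^c)<c_*/2$ at $\mu^c$.

Without any information, the speed at $\mu^c$ is a number $s_0<1$ that does not depend on $\delta$. Under $\phi$, Fact 1 implies that the worse action is chosen only finitely often when the values differ, since each such choice has regret at least $1-\bar\lambda$. Hence $\mathsf S_\delta(\phi)\to1$ as $\delta\to1$. Fix $\delta$ such that $\mathsf S_\delta(\phi)>s_0$ at $\mu^c$.

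*Continuity.* Under $\phi$, the probability of each finite history and the resulting beliefs are continuous in the prior. Under binary bad news they are jointly continuous in the prior and $p\in[0,1]$, where $p=0$ means no information. So $\mathsf S_\delta$ is continuous in the same variables.

By (1), for all $t$ and $K>0$,
$$\mathbb P(E)\ge(1-2e^{-K})\,\mathbb P\big(\min_iX_{it}>x^*+K\big).$$
Under $\phi$ at $\mu^c$, the right side exceeds $1-c_*/2$ for suitable $K$ and $t$. It is lower semicontinuous in the prior. Hence $\mathbb P(E^c)<c_*/2$ under $\phi$ at $\mu^j$ for all large $j$.

*Comparison with bad news.* Suppose that, for all large $j$, some $\phi^{p_j}$ weakly dominates $\phi$ in both $V$ and $\mathsf S_\delta$ at $\mu^j$. Pass to a subsequence along which $p_j\to p$.

If $p=0$, the speed of $\phi^{p_j}$ at $\mu^j$ tends to $s_0$. This contradicts the choice of $\delta$.

Suppose $p>0$. Under binary bad news in state $(1,1)$, beliefs never fall. So $A$ is the increasing union over $t$ of the events $\{|\mu_{1t}-\mu_{2t}|>\bar\lambda\}$. Its probability is therefore lower semicontinuous in $(p,\mu_0)$. It follows that $\liminf_j\mathbb P(E^c)\ge c_*$ under $\phi^{p_j}$ at $\mu^j$. This contradicts dominance in $V$.

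Some $\mu^j$ therefore has the required property. □
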